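# Non-smooth and branching geodesics in Nielsen's geometry of quantum computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sub-Riemannian metric on $SU(2^n)$ in which the one- and two-qubit Pauli operators are orthonormal. Its distance is a standard measure of quantum circuit complexity. For all large $n$, we construct unique shortest paths that are not smooth at an interior point and that branch. Thus the geodesic equation, also known as the quantum brachistochrone equation, does not describe all optimal two-local Hamiltonians. For the corresponding targets, the momenta of the minimizing geodesics of Nielsen's penalty metrics diverge with the penalty.

**Contents.** 1. Introduction · 2. Preliminaries and the reference Hamiltonian · 3. A counting lemma · 4. Estimates for adjacent hubs · 5. A hidden constraint on competitors · 6. Branching solutions of a singular system · 7. Proof of the main theorem · 8. Proof of Theorem 1.3

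## 1. Introduction

Let $\mathcal A_n$ be the real span of the Pauli strings on $n$ qubits of weight one or two. Every trace in this paper is normalized by $\operatorname{tr}1=1$, and $\langle A,B\rangle=\operatorname{tr}(A^*B)$. A curve in $SU(2^n)$ is *horizontal* if
$$\dot U(t)=-iH(t)U(t),\qquad H\in L^2([t_0,t_1],\mathcal A_n),$$
and its length is $\int|H|\,dt$. We write $d_{\rm SR}(U)$ for the resulting distance from $1$ to $U$. A Hamiltonian $H$ is *optimal* if $|H|$ is constant and its curve is length-minimizing. Optimal Hamiltonians are also the time-optimal controls under a bound on $|H|$.

This is the infinite-penalty limit of the metrics introduced in [16, 17]. Nielsen, Dowling, Gu and Doherty [18] proved that an exact circuit for $U$ has at least a constant times $d_{\rm SR}(U)$ gates, and that $O(d_{\rm SR}(U)^3n^6\epsilon^{-2})$ gates approximate $U$ within $\epsilon$. See [4, 5] for later work on this distance.

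Let $\pi$ be the orthogonal projection onto $\mathcal A_n$. By the Pontryagin Maximum Principle [1], an optimal $H$ admits a non-zero traceless Hermitian solution of
$$\dot F=-i[H,F]\tag{1.1}$$
with either $\pi F=H$ or $\pi F=0$. In the first case $H$ is *normal*, and $F$ solves the *geodesic equation*
$$\dot F=-i[\pi F,F].\tag{1.2}$$
Normal Hamiltonians are real-analytic. An optimal Hamiltonian that is not normal is *strictly abnormal*.

### 1.1. The normality problem

Equation (1.2) is the quantum brachistochrone equation of Carlini, Hosoya, Koike and Okudaira [6]. Optimal Hamiltonians are computed by solving it, for instance by continuation from the penalty metrics [9, 23]. Its derivation by Lagrange multipliers presupposes normality; see [22] for a discussion of singular protocols. Is every optimal two-local Hamiltonian normal? To our knowledge, this question has remained open.

Strictly abnormal minimizers exist in other sub-Riemannian structures, by work of Montgomery [15] and of Liu and Sussmann [13]. Non-smooth minimizers were found by Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo [8]. Rossi, Schiavoni Piazza and Socionovo [20] obtained an interior singularity, also in Carnot groups, and minimizers that are not $C^2$ appear in [7, 24].

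These non-smooth examples use distributions chosen for the purpose, whereas $\mathcal A_n$ is prescribed. Moreover, the usual source of abnormal minimizers, a strict generalized Legendre condition [2, 13], is unavailable for $\mathcal A_n$. Indeed, $\sum_P[P,[P,H]]\in\mathcal A_n$, where $P$ runs over the Pauli basis of $\mathcal A_n$. So the Legendre form $Y\mapsto\operatorname{tr}(F[Y,[Y,H]])$ has zero trace whenever $\pi F=0$.

### 1.2. The branching problem

One of Nielsen's reasons for replacing circuits by geodesics is that an initial piece of a geodesic determines the rest [16]. This is true for each Riemannian penalty metric. In sub-Riemannian geometry, minimizing geodesics can *branch*: two of them can agree up to an interior time and separate immediately afterwards. The first examples are due to Mietton and Rizzi [14]; see [20] for real-analytic ones and [19] for regular abnormal ones. Can this happen for two-local Hamiltonians?

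### 1.3. The main results

We answer both questions.

**Theorem 1.1.** *There exist $n_0,s_0$ with the following property. For all integers $n\ge n_0$ and $s\ge s_0$, there are $\varepsilon>0$ and Hamiltonians $H_\varrho:[-\varepsilon,\varepsilon]\to\mathcal A_n$, $\varrho\in[-1,1]$, such that:*

1. *each $H_\varrho$ is optimal, and its curve is the only length-minimizer between its endpoints, up to reparametrization;*
2. *$H_0$ is real-analytic, and $H_\varrho=H_0$ on $[-\varepsilon,0]$;*
3. *$H_\varrho$ is real-analytic on $[0,\varepsilon]$, where $H_\varrho(t)-H_0(t)=\varrho t^sZ+O(t^{s+1})$ for a fixed $Z\ne0$.*

For $\varrho\ne0$, the Hamiltonian $H_\varrho$ is of class $C^{s-1}\setminus C^s$, so it is not normal. The next statement follows at once.

**Theorem 1.2.** *For every $n\ge n_0$ there is $U\in SU(2^n)$ such that every normal curve from $1$ to $U$ is strictly longer than $d_{\rm SR}(U)$. Moreover, $SU(2^n)$ contains a minimizing geodesic that branches into a one-parameter family of strictly abnormal minimizing geodesics.*

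The penalty metric with parameter $q\ge1$ is the right-invariant Riemannian metric $|\pi H|^2+q|H-\pi H|^2$. Along its geodesics, the momentum $F=\pi H+q(H-\pi H)$ solves (1.1), so $|F|$ is constant. The passage from these geodesics to (1.2) in [23] requires the momenta to converge. For minimizing geodesics this can fail along every sequence of penalties.

**Theorem 1.3.** *Let $U$ be as in Theorem 1.2. For each $q$, let $F_q$ be the momentum of any minimizing geodesic of the penalty metric from $1$ to $U$, parametrized on $[0,1]$. Then $|F_q|\to\infty$ as $q\to\infty$.*

### 1.4. Further directions

Our constants $n_0$ and $s_0$ are large, and we have not computed them.

**Open problem.** Find the least $n$ for which a strictly abnormal optimal Hamiltonian exists, and decide whether all optimal two-local Hamiltonians are continuous.

### 1.5. Structure of the paper

In Section 2 we define a constant two-local Hamiltonian $H_\star$. Sections 3 and 4 produce a conserved operator $\Lambda$ satisfying a strict Legendre condition of high order, in the sense of Kelley, Kopp and Moyer [12].

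In Section 5 we couple $H_\star$ to a second register by a term that annihilates one state of that register. We show that, up to a quadratic error, competitors must preserve this property. Confining competitors by a coordinate with a positive quadratic increment is also the mechanism of [13, 8, 20]. Our estimate iterates Goh's transformation [10] and absorbs the cubic terms by interpolation, as Beauchard and Marbach do in [3].

In Section 6 we solve the multiplier equations of the constrained problem. They have a Fuchsian singularity, at which solutions branch. A singular differential constraint also fixes the exponent in [7]. Theorems 1.1 and 1.3 are proved in Sections 7 and 8.

## 2. Preliminaries and the reference Hamiltonian

A *site* is a pair of qubits. On a site, for $a\in\{1,2,3\}$, set
$$S^a=\tfrac12(\sigma^a\otimes1+1\otimes\sigma^a),\qquad \tau=2\sum_a\sigma^a\otimes\sigma^a,\qquad \mathcal L^a=[S^a,\cdot\,].$$
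Then $\tau S^a=S^a\tau=2S^a$, $\operatorname{tr}\tau=0$ and $\operatorname{tr}(\tau S^aS^a)=1$. We call an operator *even* or *odd* at a site according to its parity under the swap of the two qubits. Even operators commute with $\tau$.

Let $\mathcal V=\{1,\tau\}^\perp\subset M_4(\mathbb C)$. We have $\mathcal V=\mathcal U\oplus\mathcal Q$. The spin-one part $\mathcal U$ has the basis
$$E_0^a=S^a,\qquad E_1^a=\sigma^a\otimes1-1\otimes\sigma^a,\qquad E_2^a=\sum\epsilon_{abc}\,\sigma^b\otimes\sigma^c,$$
with $\mathcal L^aE^b_\alpha=i\sum_c\epsilon_{abc}E^c_\alpha$. The spin-two part $\mathcal Q$ consists of the operators $\sum x_{ab}\sigma^a\otimes\sigma^b$ with $x$ symmetric and traceless; they are even.

Let $\Pi^a_{\pm1}$ be the orthogonal projections onto the $\pm1$ eigenspaces of $\mathcal L^a$ in $\mathcal U$. Let $\Pi^a_{\pm2}$ be those onto its $\pm2$ eigenspaces in $\mathcal Q$. Then
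$$\sum_{a,\pm}\Pi^a_{\pm1}=2\ \text{ on }\mathcal U,\qquad \sum_{a,\pm}\Pi^a_{\pm2}>0\ \text{ on }\mathcal Q.\tag{2.1}$$
The second assertion holds because a traceless symmetric matrix whose three principal $2\times2$ blocks are scalar is zero.

Fix a large integer $L$, and put $k=4L$ and $d=3L+5$. Regular graphs of any degree and arbitrarily large girth exist [21]. Passing to a component of the bipartite double cover, we get a finite connected bipartite $3d$-regular graph of girth at least $8$. By König's theorem it splits into perfect matchings. So we can colour its edges with $1,2,3$ in such a way that each vertex meets $d$ edges of each colour.

Put a site at each vertex and define
$$H_\star=\sum_{uv}h_{uv},\qquad h_{uv}=S_u^cS_v^c\ \text{ if the edge $uv$ has colour $c$},\qquad \mathcal L=[H_\star,\cdot\,].$$
Every $\tau_u$ commutes with $H_\star$. Fix a vertex $o$ and let $X=\frac12E_1^3$, acting at $o$. Thus $X$ is odd, has weight one, and satisfies $X^3=X$ and $\operatorname{tr}X^2=\frac12$.

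A *letter* is an element of some $\mathcal V_u$. For a letter $B$ at $u$,
$$[h_{uv},B]=(\mathcal L^cB)_u\,S^c_v.\tag{2.2}$$
Let $\mathcal O_j$ be the span of the products of at most $j$ letters, so that $\mathcal L\mathcal O_j\subset\mathcal O_{j+1}$. Let $\mathcal P$ be the complex span of the Pauli strings of weight one. Set
$$\mathcal W_1=\bigoplus_{\{u,v\}}\mathcal U_u\otimes\mathcal U_v,\qquad \mathcal W_2=\mathcal L\Big(\bigoplus_u\mathcal Q_u\Big),\qquad \mathcal W=\mathcal W_1\oplus\mathcal W_2,$$
where the first sum is over all pairs of distinct sites.

The map $\mathcal L$ sends $\bigoplus_u\mathcal V_u$ injectively into $\mathcal W\cap H_\star^\perp$. Indeed, the component of $\mathcal L\sum B_u$ on an edge is the orthogonal sum $\mathcal L^cB_u\otimes S^c+S^c\otimes\mathcal L^cB_v$, and the maps $\mathcal L^c$ have no common kernel in $\mathcal V$.

**Proposition 2.1.** *If $L$ is large enough, there is a Hermitian operator $\Lambda$ commuting with $H_\star$ such that:*

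1. *$\operatorname{tr}(\Lambda O)=0$ for $O\in\mathcal O_{2k-3}$;*
2. *$\operatorname{tr}(\Lambda Y^*\mathcal L^jY')=0$ for $Y,Y'\in\mathcal W$ and $0\le j\le2k-2$;*
3. *$\operatorname{tr}(\Lambda Y\mathcal L^{2k-1}Y)>0$ for Hermitian $Y\in\mathcal W\setminus\mathbb RH_\star$;*
4. *$\operatorname{tr}(\Lambda A^*\mathcal L^{2k+1}A)>0$ for $A\in\mathcal P\setminus\{0\}$;*
5. *$\operatorname{tr}(\Lambda O)=0$ whenever $O$ is built, by products and applications of $\mathcal L$, from at most two elements of $\mathcal P$ and one or more copies of $X$, with at most $2k+2$ factors and applications in total.*

The proof is completed at the end of Section 4.

## 3. A counting lemma

Fix two distinct sites $u,v$, called *hubs*, and two colours $a,b$. There is at most one path of length at most $3$ between the hubs. A neighbour of $u$ is *admissible* if it is joined to $u$ by an edge of colour $a$, differs from $o$, and does not lie on this path. Admissible neighbours of $v$ are defined in the same way with the colour $b$. Their numbers $d_u,d_v$ lie in $[d-2,d]$.

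Let $p=3L+r$ and $p'=L-r$, with $r\in\{0,1,2,3\}$. Choose a set $\Gamma$ of *leaves*, consisting of $p$ admissible neighbours of $u$ and $p'$ of $v$. There are $k$ leaves. The subgraph $\mathcal T$ induced on $\Gamma\cup\{u,v\}$ consists of two stars and, if the hubs are adjacent, the *bridge* $uv$. Put $\tau_\Gamma=\prod_{w\in\Gamma}\tau_w$.

Let $O$ be built from some letters, called *legs*, by products and applications of $\mathcal L$. We expand $\operatorname{tr}(\tau_\Gamma O)$ or $\operatorname{tr}(\tau_\Gamma H_\star O)$ using the Leibniz rule and (2.2). In each term:

- an application of $\mathcal L$ becomes a *step*, which uses an edge of some colour $c$, *rotates* one letter at one end by $\mathcal L^c$, and *creates* the letter $S^c$ at the other end;
- the factor $H_\star$, if present, uses one edge and puts a letter at each end.

The trace of a term factors over the sites. In a non-zero term, every leaf carries at least two letters, and no site carries exactly one.

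**Lemma 3.1.** *Consider a non-zero term with at most $2k+5$ letters and at most four legs on leaves.*

1. *The sites carrying letters are exactly the vertices of $\mathcal T$. In particular, there are at least $2k+4$ letters.*
2. *At each hub, some letter is rotated by a step that uses a leaf edge.*
3. *At each hub, the number of legs plus the number of uses of the bridge is at least two.*

*Proof.* At most $k+2$ sites are occupied, so at most two of them are not leaves. At least three leaves of $u$ carry no leg. Each has an occupied neighbour, which is not a leaf. If $u$ were unoccupied, these three neighbours would be distinct, since there are no $4$-cycles. This is impossible, and the same argument applies to $v$. This proves (1).

A leaf without legs gets at most one letter from $H_\star$. Another one must be created by a step from its hub. This proves (2).

Suppose that (3) fails at $u$. Then at most one letter at $u$ is a leg, comes from the bridge, or is rotated by the bridge. All the others equal $S^a$ and are never rotated, since $\mathcal L^aS^a=0$. By (2), the exceptional letter exists and is rotated by a leaf edge. If it is also rotated by the bridge, then it started as $S^a$ and the bridge acted first. In every case its final value has the form $\mathcal L^aB$. The trace at $u$ is then $\operatorname{tr}((S^a)^j\mathcal L^aB)=0$, a contradiction. ∎

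On $\bigoplus_{\{x,y\}}\mathcal V_x\otimes\mathcal V_y$, which contains $\mathcal W$, define the Hermitian forms
$$M_m(Y,Y')=\operatorname{tr}(\tau_\Gamma H_\star Y^*\mathcal L^{m-1}Y'),\qquad N_m(Y,Y')=\operatorname{tr}(\tau_\Gamma Y^*\mathcal L^mY').$$
Their terms have four legs and $m$ uses of edges. They have $m+5$ and $m+4$ letters, respectively. So Lemma 3.1 applies for $m\le2k$, and
$$M_m=0\qquad\text{for }m\le2k-2.\tag{3.1}$$

In a non-zero term, let $\ell$ be the number of legs on leaves and $n_e$ the number of uses of the bridge. Let $\iota$ be the number of *inward* steps, namely those that rotate a letter on a leaf. A use of a leaf edge either is inward or puts a letter on the leaf. Together with Lemma 3.1(3), this gives
$$m\ge2k-\ell+\iota+n_e,\qquad \ell\le2n_e.\tag{3.2}$$
Equality holds in the first relation exactly when every leaf carries two letters.

If $Y$ is Hermitian and commutes with $\tau_\Gamma$, then
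$$2M_{2k}(Y,Y)=\operatorname{tr}\big(\tau_\Gamma H_\star[Y,\mathcal L^{2k-1}Y]\big)=\operatorname{tr}\big(\tau_\Gamma(\mathcal LY)\mathcal L^{2k-1}Y\big)=-N_{2k}(Y,Y).\tag{3.3}$$

We write $y_{uv}$ for the component of $Y$ in $\mathcal V_u\otimes\mathcal V_v$.

**Corollary 3.2.** *If the hubs are not adjacent, then $M_m=0$ for $m<2k$, and for Hermitian $Y$,*
$$-2M_{2k}(Y,Y)=\frac{(2k)!}{2^k}\,\big|\big((\mathcal L^a)^p\otimes(\mathcal L^b)^{p'}\big)y_{uv}\big|^2.$$

*Proof.* By Lemma 3.1(3), each hub carries two legs, so only the components on $\{u,v\}$ contribute. By (3.2), $m=2k$, no step is inward, and each leaf edge is used twice. There are $(2k)!/2^k$ orders of these uses, and each leaf has trace $1$. Now apply (3.3). ∎

## 4. Estimates for adjacent hubs

Suppose now that $uv$ is an edge, of colour $c$. Let $\bar M_m^{(r)}$ and $\bar N_m^{(r)}$ be the averages of $M_m$ and $N_m$ over all choices of $\Gamma$, multiplied by $2^k/((2p)!\,(2p')!)$.

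### 4.1. Reduction to the hubs

Put $G_0=h_{uv}$, $G_1=S_u^a$, $G_2=S_v^b$ and $\mathcal L_j=[G_j,\cdot\,]$. Suppose that $Y$ is an operator $\hat Y$ on the hubs, possibly multiplied by one letter $B$ on an admissible neighbour. Suppose the same for $Y'$. Let $\ell_u,\ell_v$ be the total numbers of these extra letters next to $u$ and $v$.

Assume that all non-zero terms have $\iota=0$ and two letters on each leaf. Taking the traces at the leaves gives
$$\bar M^{(r)}_m(Y,Y')=\gamma\,\gamma_u\gamma_v\sum\operatorname{tr}\big(G_{j_m}\hat Y^*\mathcal L_{j_{m-1}}\cdots\mathcal L_{j_1}\hat Y'\big).\tag{4.1}$$
The sum is over the words $j_1\dots j_m$ in $\{0,1,2\}$ with $2p-\ell_u$ ones and $2p'-\ell_v$ twos. For $\bar N_m^{(r)}$, the summand is $\langle\hat Y,\mathcal L_{j_m}\cdots\mathcal L_{j_1}\hat Y'\rangle$.

Here $\gamma$ is the product of the traces at the leaves that carry legs. For example, a leaf of $u$ contributes $2\operatorname{tr}(S^aB')$ if it carries only $B'$, and $\operatorname{tr}(\tau B^*B')$ if it carries both legs. The factor $\gamma_u$ is as follows, and $\gamma_v$ is analogous.

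| Legs on leaves of $u$ | none | one | two, on distinct leaves | two, on one leaf |
|---|---|---|---|---|
| $\gamma_u$ | $1$ | $\dfrac1{d_u}$ | $\dfrac{2p-2}{(2p-1)d_u(d_u-1)}$ | $\dfrac1{(2p-1)d_u}$ |

To obtain these values, assign the ones in a word to the leaves of $u$. In units of $(2p)!/2^p$, the numbers of assignments are $1$, $\frac1p$, $\frac2{p(2p-1)}$ and $\frac1{p(2p-1)}$. The probabilities that $\Gamma$ contains the required sites are $1$, $\frac p{d_u}$, $\frac{p(p-1)}{d_u(d_u-1)}$ and $\frac p{d_u}$.

The forms $\bar M^{(r)}_{2k-1}$ need not vanish. We cancel them with the weights
$$g_r=(-1)^r\binom3r\frac{(2p-1)(2p'-1)}{12L^2},\qquad r=0,1,2,3.$$

**Lemma 4.1.** *We have $\sum_rg_r\bar M^{(r)}_{2k-1}=0$.*

*Proof.* Let $Y,Y'$ be products of two letters with $M_{2k-1}(Y,Y')\ne0$. First expand this quantity in the form $\operatorname{tr}(\tau_\Gamma H_\star(\mathcal LY)^*\mathcal L^{2k-3}Y')$. If both legs of $Y$ are on leaves, the step applied to $Y$ is inward. The same holds for the first step applied to $Y'$. Hence $\ell-\iota\le2$.

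By (3.2), $n_e+1\le\ell-\iota\le\min\{2,2n_e\}$. It follows that $n_e=1$, $\ell=2$ and $\iota=0$. By Lemma 3.1(3), each of $Y,Y'$ therefore has one leg on a leaf and one on a hub, and the two hubs are different.

Return to the original expansion. Since $\ell=2$, (3.2) again gives $n_e=1$, $\iota=0$ and two letters on each leaf. So (4.1) applies. Suppose that $\hat Y'=A'$ is at $u$ and $\hat Y=A$ is at $v$; the other case is symmetric.

In a contributing word, the single $0$ precedes all the twos. After it, the operator lies in $\mathcal V_u\otimes\mathcal V_v$. The trace at $u$ then forces $j_m=1$, and forbids any $\mathcal L_1$ after the $0$. Only one word is left, and its value is
$$\operatorname{tr}\big(S^a\mathcal L^c(\mathcal L^a)^{2p-\ell_u-1}A'\big)\ \operatorname{tr}\big(A^*(\mathcal L^b)^{2p'-\ell_v}S^c\big).$$
Only spin-one components contribute, and on them $(\mathcal L^a)^3=\mathcal L^a$. So this value does not depend on $r$. By the table, $(2p-1)(2p'-1)\gamma_u\gamma_v$ is a polynomial in $r$ of degree at most two. Its third difference vanishes. ∎

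### 4.2. The first non-zero form

For Hermitian $Y$, define
$$Q_{uv}^{ab}(Y)=-2\binom{2k}{2L}^{-1}\sum_rg_r\bar M_{2k}^{(r)}(Y,Y).$$
We say that $Y$ is *supported on edges* if its components on non-adjacent pairs vanish. For such $Y$, let $A_u^a\in\mathcal V_u$ be the mean of $2\operatorname{tr}_w(S_w^ay_{uw})$ over the $d$ edges $uw$ of colour $a$. Set
$$|Y|_{uv}^2=|y_{uv}|^2+\frac1d\sum_{w\sim u}|y_{uw}|^2+\frac1d\sum_{w\sim v}|y_{vw}|^2.$$
With $\theta=\frac34$ and $\theta'=\frac14$, define
$$\xi_{\lambda\mu}(Y)=(\Pi^a_\lambda\otimes\Pi^b_\mu)\Big(y_{uv}+\theta\mathcal L^c(\lambda-\theta\mathcal L^a)^{-1}A_u^a\otimes S^c+\theta'S^c\otimes\mathcal L^c(\mu-\theta'\mathcal L^b)^{-1}A_v^b\Big).$$
Since $\mathcal L^cS^a=-\mathcal L^aS^c$ and $\theta+\theta'=1$, we have $\xi_{\lambda\mu}(H_\star)=0$.

**Lemma 4.2.** *Let $Y=Y_1+Y_2$, where $Y_j\in\mathcal W_j$ are Hermitian and supported on edges. As $L\to\infty$, uniformly in all the other data,*
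$$Q_{uv}^{ab}(Y)\ge\frac16\sum_{\lambda,\mu=\pm1}|\xi_{\lambda\mu}(Y_1)|^2+\frac{64^L}6\sum_{\lambda=\pm2,\ \mu=\pm1}|\xi_{\lambda\mu}(Y_2)|^2-o(1)\big(|Y_1|_{uv}^2+64^L|Y_2|_{uv}^2\big).$$

*Proof.* Fix $r$. Call a quantity *negligible* if it is $o(1)\binom{2k}{2p}\big(|Y_1|_{uv}^2+64^L|Y_2|_{uv}^2\big)$.

Only the edges of $\mathcal T$ contribute. For a leaf edge $f$, split $y_f=y_f^++y_f^-$ according to parity at the leaf, and put $Y^+=y_{uv}+\sum_fy_f^+$. By parity and (3.3),
$$-2M_{2k}(Y,Y)=N_{2k}(Y^+,Y^+)-2\sum_fM_{2k}(y_f^-,y_f^-).$$

*Step 1: the odd terms.* Let $f$ be a leaf edge at $u$. The hub $v$ carries no leg, so $n_e\ge2$. By (3.2), $n_e=2$, and (4.1) applies with $\gamma_u\gamma_v=O(L^{-2})$. Since $Y_2$ is even at every site, the hub parts $\hat Y,\hat Y'$ lie in $\mathcal U_u$.

In a contributing word, no $2$ precedes the first $0$. No $2$ follows the second $0$, except possibly in the last position, because the trace at $v$ would vanish. So the positions of the ones determine the word up to two choices. This leaves at most $2\binom{2k}{2p-2}=O\big(\binom{2k}{2p}\big)$ words.

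Each word contributes $O(|\hat Y||\hat Y'|)$. Indeed, before the second $0$ the operator lies in $\mathcal U_u$ or $\mathcal U_u\otimes\mathcal U_v$, where $\mathcal L_1$ and $\mathcal L_2$ are contractions. The factors $\mathcal L_1$ after the second $0$ can be moved onto $\hat Y$.

The leaf edges at $v$ are treated in the same way. Hence the odd terms are negligible after averaging.

*Step 2: the words for the even terms.* In $N_{2k}$, every occupied site has exactly two letters. Suppose that an inward step occurs at a leaf, say of $u$. Both letters there must be legs, since $\mathcal L^aS^a=0$ and $\operatorname{tr}(\tau S^a\mathcal L^aB)=0$. As $Y$ is supported on edges, $u$ then carries two legs. The inward step creates a third letter at $u$, which is impossible. So (4.1) applies.

To a hub part we associate a family $(z_{jl})_{j,l\ge0}$, whose non-zero members are:

- $z_{00}=y_{uv}$, for the hub part $y_{uv}$;
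- $z_{j0}=\mathcal L_0\mathcal L_1^{j-1}A$ with $j\ge1$, for $A\in\mathcal V_u$;
- $z_{0l}=\mathcal L_0\mathcal L_2^{l-1}A$ with $l\ge1$, for $A\in\mathcal V_v$.

A word has one $0$ for each single-site hub part. Cut it at these zeros, and use that $\mathcal L_1$ and $\mathcal L_2$ commute. The sum over words becomes
$$\mathcal B(z,z')=\sum_{j,l,j',l'}\binom{2k-J-J'}{2p-J}\big\langle z_{jl},\mathcal L_1^{2p-J}\mathcal L_2^{2p'-J'}z'_{j'l'}\big\rangle,$$
where $J=j+j'\le2p$ and $J'=l+l'\le2p'$.

The ratio of this binomial coefficient to $\binom{2k}{2p}$ is the probability that a random arrangement of $2p$ ones and $2p'$ twos has $J$ prescribed ones and $J'$ prescribed twos. It is at most $(4/5)^{\max\{J,J'\}}$, and it tends to $\theta^J\theta'^{J'}$.

The summands of $\mathcal V_u\otimes\mathcal V_v$ with different spins $(\rho,\rho')\in\{1,2\}^2$ are orthogonal and invariant under $\mathcal L_1,\mathcal L_2$. On such a summand these operators have norms $\rho$ and $\rho'$. Moreover $|z_{jl}|\le C\rho^j\rho'^l$ when the hub parts have norm at most one. For such data, dominated convergence gives
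$$\frac{\mathcal B(z,z)}{\binom{2k}{2p}\rho^{2p}\rho'^{2p'}}=\sum_{\lambda=\pm\rho,\ \mu=\pm\rho'}\Big|(\Pi_\lambda^a\otimes\Pi_\mu^b)\sum_{j,l}\Big(\frac\theta\lambda\Big)^j\Big(\frac{\theta'}\mu\Big)^lz_{jl}\Big|^2+o(1).\tag{4.2}$$

*Step 3: summation.* Let $z$ be the sum of the families associated with $y_{uv}$, $A_u^a$ and $A_v^b$. By the table, the averaged even term equals $\mathcal B(z,z)$ up to three corrections:

- pairs of legs on the same leaf, each with coefficient $O(L^{-2})$;
- factors $1+O(L^{-1})$;
- the at most two inadmissible neighbours in each mean.

All three are negligible by (4.2).

The part of $z$ coming from $Y_1$ has spins $(1,1)$. The part coming from $Y_2$ has spins $(2,1)$ and $(1,2)$. Summing the geometric series shows that the vectors in (4.2) are the $\xi_{\lambda\mu}$.

Finally, $\binom{2k}{2p}/\binom{2k}{2L}\to9^{-r}$ and $g_r\to(-1)^r\binom3r$. So the sum over $r$ gives the summand $(\rho,\rho')$ the weight
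$$\rho^{6L}\rho'^{2L}\Big(\Big(1-\frac{\rho^2}{9\rho'^2}\Big)^3+o(1)\Big).$$
The cube is at least $(5/9)^3>1/6$. Dropping the non-negative contribution of the spins $(1,2)$ proves the lemma. ∎

In the next lemma, $\sum'$ runs over all oriented edges $(u,v)$, all colours $a,b$, and the values of $\lambda,\mu$ that occur for the given $Y_j$ in Lemma 4.2.

**Lemma 4.3.** *There is $c_0>0$, independent of $L$, such that the following holds for Hermitian operators supported on edges.*

1. *For $Y_1\in\mathcal W_1$, there are real numbers $\kappa_u$ with $\sum'|\xi_{\lambda\mu}(Y_1)|^2\ge c_0\sum_{(u,v)}|y_{uv}-\kappa_uh_{uv}|^2$.*
2. *For $Y_2\in\mathcal W_2$, we have $\sum'|\xi_{\lambda\mu}(Y_2)|^2\ge c_0\sum_{(u,v)}|y_{uv}|^2$.*

*Proof.* (1) For two families indexed by oriented edges, write $\approx$ if the squared $\ell^2$ norm of their difference is at most an absolute constant times $\sum'|\xi_{\lambda\mu}(Y_1)|^2$. This relation is preserved by reversing the edges, and by averaging over the edges of one colour at a vertex.

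Take $a=c$. Since $\Pi^c_\lambda S^c=0$, summing over $b,\mu$ and using (2.1) gives
$$(\Pi^c_\lambda\otimes1)(y_{uv}+3A_u^c\otimes S^c)\approx0.$$
Apply $2\operatorname{tr}_v(S^c\,\cdot\,)$ and average over $v$. This gives $4\Pi_\lambda^cA_u^c\approx0$, and hence $(\Pi^c_\lambda\otimes1)y_{uv}\approx0$. Using both orientations, we find real numbers $\kappa_{uv}^{\alpha\beta}=\kappa_{vu}^{\beta\alpha}$ such that
$$y_{uv}\approx\sum_{\alpha,\beta}\kappa_{uv}^{\alpha\beta}E_\alpha^c\otimes E_\beta^c.$$

Let $\bar\kappa^\alpha_{u,a}$ be the mean of $\kappa_{uw}^{\alpha0}$ over the edges $uw$ of colour $a$. Then $A_u^a\approx\sum_\alpha\bar\kappa^\alpha_{u,a}E^a_\alpha$. Now take $a,b\ne c$. Since $\mathcal L^cE_\alpha^a=-\mathcal L^aE_\alpha^c$, the definition of $\xi_{11}$ gives
$$\kappa_{uv}^{\alpha\beta}\approx\tfrac34\,\bar\kappa_{u,a}^\alpha\,\delta_{\beta0}+\tfrac14\,\bar\kappa_{v,b}^\beta\,\delta_{\alpha0}.$$

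If $\alpha,\beta\ne0$, this says that $\kappa^{\alpha\beta}\approx0$. If $\alpha\ne0=\beta$, take $a=c+1$ modulo $3$. The corresponding averaging operator is an $\ell^2$ contraction, so $\kappa^{\alpha0}\approx0$. By reversal, $\kappa^{0\alpha}\approx0$ as well.

If $\alpha=\beta=0$, compare the relation for $(u,v,a,b)$ with the one for $(v,u,b,a)$. We get $\kappa^{00}_{uv}\approx\bar\kappa^0_{u,a}$ for $a\ne c$. Averaging over $v$ shows that the three means at $u$ agree in the sense of $\approx$. Hence $y_{uv}\approx\kappa_uh_{uv}$ with $\kappa_u=\bar\kappa^0_{u,1}$.

(2) Write $Y_2=\mathcal L\sum B_u$ with $B_u\in\mathcal Q_u$. Then $A_u^a=\mathcal L^aB_u$. For $a=c$ and $\lambda=\pm2$,
$$\xi_{\lambda\mu}(Y_2)=4\lambda\,\Pi^c_\lambda B_u\otimes\Pi^b_\mu S^c.$$
By (2.1), the left-hand side of (2) is at least a constant times $d\sum|B_u|^2$. This controls the right-hand side. ∎

### 4.3. Proof of Proposition 2.1

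We first show that, for large $L$, the form $\sum Q_{uv}^{ab}$ is positive on the Hermitian elements of $\mathcal W\setminus\mathbb RH_\star$ supported on edges.

Let $Y=Y_1+Y_2$, and take $\kappa_u$ from Lemma 4.3(1). Let $\mathcal E_1,\mathcal E_2$ be the two sums on the right in Lemma 4.3. Subtracting a real multiple of $H_\star$ changes neither $Q_{uv}^{ab}$ nor $\xi_{\lambda\mu}$. So at the edge $(u,v)$ we may apply Lemma 4.2 to $Y-\kappa_uH_\star$.

The triangle inequality gives $\sum_{(u,v)}|\kappa_u-\kappa_v|^2\le C\mathcal E_1$. Consequently,
$$\sum_{(u,v)}|Y_1-\kappa_uH_\star|_{uv}^2\le C\mathcal E_1,\qquad \sum_{(u,v)}|Y_2|_{uv}^2\le C\mathcal E_2,$$
with $C$ independent of $L$. Therefore
$$\sum Q_{uv}^{ab}(Y)\ge\Big(\frac{c_0}6-o(1)\Big)(\mathcal E_1+64^L\mathcal E_2).$$
The graph is connected, so $\mathcal E_1=\mathcal E_2=0$ forces $Y\in\mathbb RH_\star$. Fix $L$ large enough.

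By definition, $\sum Q_{uv}^{ab}(Y)=\operatorname{tr}(\Lambda'Y\mathcal L^{2k-1}Y)$ for a real combination $\Lambda'$ of operators $\tau_\Gamma H_\star$. Let $\Lambda''=-\sum\tau_\Gamma H_\star$, where the sum is over all non-adjacent pairs of hubs and all colours, with one choice of $\Gamma$ for each.

By Corollary 3.2 and (2.1), the form associated with $\Lambda''$ is non-negative on the Hermitian part of $\mathcal W$. Its kernel consists of the elements supported on edges. Both forms have $H_\star$ in their kernel. By compactness of the unit sphere of $H_\star^\perp$, the operator $\Lambda=\Lambda'+C\Lambda''$ satisfies (3) for large $C$.

Property (1) holds because $k$ leaves require $2k$ letters. Property (2) follows from (3.1), Corollary 3.2 and Lemma 4.1.

For Hermitian $A$, property (4) is (3) applied to $Y=i\mathcal LA$. Time reversal is the antilinear automorphism that changes the sign of every one-qubit Pauli matrix. It fixes $H_\star$ and $\Lambda$, and it conjugates the trace. So $\operatorname{tr}(\Lambda A\mathcal L^{2k+1}A')$ is real for Hermitian $A,A'\in\mathcal P$. This extends (4) to the complex span.

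For (5), consider a non-zero term of $\operatorname{tr}(\tau_\Gamma H_\star O)$. It has at most $2k+4$ letters. By Lemma 3.1, each vertex of $\mathcal T$ has exactly two. The site $o$ is occupied and is never a leaf, so it is a hub, say $u$.

One letter at $o$ is odd, while letters that are not legs are even. So both letters at $o$ are legs. It follows that the factor $H_\star$ uses a leaf edge at $v$, and that the bridge rotates no letter at $v$. By Lemma 3.1(2), the trace at $v$ has the form $\operatorname{tr}(S^b\mathcal L^bB)=0$. This is a contradiction. ∎

## 5. A hidden constraint on competitors

Let $\mathcal R$ be the Hilbert space of the sites. Fix an orthogonal Hermitian basis $(A_\alpha)_{\alpha\ge1}$ of $\mathcal P$ with $A_1=X$. Let $\mathcal K$ be another finite-dimensional Hilbert space. We consider Hermitian operators on $\mathcal R\otimes\mathcal K$ of the form
$$V=V_2\otimes1+\sum_{\alpha\ge1}A_\alpha\otimes B_\alpha+1\otimes B_0,\tag{5.1}$$
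where $V_2$ is a combination of Pauli strings of weight two. If $\mathcal K$ consists of qubits, every two-local Hamiltonian has this form.

**Proposition 5.1.** *Fix a unit vector $\psi\in\mathcal K$. There are $\varepsilon_0,C>0$ with the following property. Let $T\le\varepsilon_0$, and let $h(t)$, $t\in[0,T]$, be Hermitian operators on $\mathcal K$ with*
$$h\psi=0,\qquad\|h\|_{C^{2k}}\le\varepsilon_0.$$
*Put $H=H_\star\otimes1+X\otimes h$. Let $V\in L^2$ have the form (5.1), and suppose that $H$ and $H+V$ have the same propagator from $0$ to $T$. Set $\chi(t)=-i\int_0^tB_0\psi$. Then, for every $\mu\in C^{k+1}([0,T],\psi^\perp)$,*
$$\Big|\int_0^T\langle\mu,B_1\psi+h\chi\rangle\,dt\Big|\le C\|\mu\|_{C^{k+1}}\|V\|_{L^2}^2.$$

*Proof.* Put $\delta=\|V\|_{L^2}$ and assume $\varepsilon_0\le1$. The constants below do not depend on $T$, $h$ or $V$.

*Step 1: an indefinite form.* On $\operatorname{End}(\mathcal R)\otimes\mathcal K$, define the Hermitian form
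$$(O\otimes\phi\mid O'\otimes\phi')=\operatorname{tr}(\Lambda O^*O')\,\langle\phi,\phi'\rangle.$$
Operators on $\mathcal R\otimes\mathcal K$ act on this space by left multiplication. Set
$$\mathcal G=\mathcal L+X\otimes h,\qquad \mathcal S=i\partial_t-\mathcal G.$$
Both $\mathcal G$ and $V$ are symmetric for this form and for the usual inner product.

Let $\Psi_0=1\otimes\psi$, so that $\mathcal G\Psi_0=0$. Let $U_V$ be the propagator of $H+V$, and put
$$\Phi(t)=U_V(t)(e^{itH_\star}\otimes\psi)-\Psi_0,\qquad f=V\Psi_0.$$
Then
$$\mathcal S\Phi=f+V\Phi,\qquad \Phi(0)=\Phi(T)=0,\qquad\|\Phi\|_\infty\le C\delta.$$
By Proposition 2.1(1), $(\Psi_0\mid f)=0$. Pairing the equation with $\Psi_0$ and integrating gives
$$\int_0^T(f\mid\Phi)\,dt=0.\tag{5.2}$$

Define $\mathcal D_0=1$ and $\mathcal D_{j+1}=\mathcal G\mathcal D_j-i\dot{\mathcal D}_j$ for $j\le2k$. The difference $\mathcal D_j-\mathcal G^j$ is a sum of words of length less than $j$ in $\mathcal L$ and the operators $X\otimes h^{(l)}$. All these operators preserve $\operatorname{End}(\mathcal R)\otimes\psi^\perp$.

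For $\eta,\eta'\in\mathcal P\otimes\psi^\perp$ and $\phi\in\mathcal K$, we have
$$(\mathcal D_j\eta\mid\mathcal D_l\eta')=\begin{cases}0,&j+l\le2k,\\(\eta\mid\mathcal G^{2k+1}\eta'),&j+l=2k+1,\end{cases}\tag{5.3}$$
$$(\mathcal D_j\eta\mid1\otimes\phi)=0,\qquad j\le2k+1.\tag{5.4}$$
Indeed, the terms that must vanish and contain an inserted $X$ are covered by Proposition 2.1(5). The others are covered by parts (1) and (2), by $\mathcal L\mathcal P\subset\mathcal W$, and by $[\Lambda,H_\star]=0$. By part (4), the form $(\eta\mid\mathcal G^{2k+1}\eta')$ is uniformly positive definite if $\varepsilon_0$ is small.

*Step 2: repeated integration.* Write $Ig(t)=-i\int_0^tg$. Let $y\in\mathcal W_1$ be the part of $V_2$ that couples distinct sites, and put
$$Z=V_2-y+\sum_{\alpha\ge1}\langle\psi,B_\alpha\psi\rangle A_\alpha.$$
The operator $Z$ is Hermitian and lies in $\bigoplus_u(\mathcal V_u\oplus\mathbb C\tau_u)$. Hence $y+\mathcal LIZ$ is a Hermitian element of $\mathcal W$. Write it as $g_\parallel+\kappa H_\star$ with $g_\parallel\perp H_\star$. Set also
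$$g_\perp=\sum_{\alpha\ge1}A_\alpha\otimes(B_\alpha\psi)^\perp+X\otimes h\chi\ \in\ \mathcal P\otimes\psi^\perp,$$
where $(\cdot)^\perp$ is the projection onto $\psi^\perp$. Both $g_\parallel$ and $g_\perp$ have $L^2$ norm at most $C\delta$.

The function $P^0=I(Z+\kappa H_\star)\otimes\psi+1\otimes\chi$ satisfies $f-\mathcal SP^0=g_\parallel\otimes\psi+g_\perp$. Define
$$P=P^0+\sum_{j=0}^{k-1}\mathcal L^jI^{j+1}g_\parallel\otimes\psi+\sum_{j=0}^k\mathcal D_jI^{j+1}g_\perp,\qquad w=(w_\parallel,w_\perp)=(I^kg_\parallel,I^{k+1}g_\perp).$$
The sums telescope under $\mathcal S$, and we get
$$\mathcal SP=f-R,\qquad R=\mathcal L^kw_\parallel\otimes\psi+\mathcal D_{k+1}w_\perp.$$

By Proposition 2.1(1), $(f\mid P)=0$ and $(P^0\mid R)=0$. The operator $w_\parallel$ is Hermitian up to a phase, and it is orthogonal to $H_\star$. So parts (2) and (3) of that proposition, together with (5.3), give
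$$(P\mid R)=\operatorname{tr}(\Lambda w_\parallel^*\mathcal L^{2k-1}w_\parallel)+(w_\perp\mid\mathcal G^{2k+1}w_\perp)\ge c|w|^2\tag{5.5}$$
for some $c>0$.

*Step 3: the quadratic bound.* The remainder $\Theta=\Phi-P$ solves $\mathcal S\Theta=R+V\Phi$ with $\Theta(0)=0$. Hence
$$|P(T)|\le\|\Theta\|_\infty\le C\big(\sqrt T\,\|w\|_{L^2}+\delta^2\big).\tag{5.6}$$
By (5.2), $\int(\mathcal SP+R\mid\Theta)=0$. Integration by parts gives
$$0=\int_0^T\Big((P\mid R)+(P\mid VP)+(P\mid V\Theta)+(R\mid\Theta)\Big)dt-i\,(P(T)\mid\Theta(T)).$$
Using (5.5), (5.6) and $\|P\|_\infty\le C\delta$, we obtain
$$c\|w\|_{L^2}^2\le\Big|\int_0^T(P\mid VP)\,dt\Big|+C\big(T\|w\|_{L^2}^2+\delta^4\big).\tag{5.7}$$

Write $P=\sum_{j=0}^kP_j$, where $P_j$ collects the summands of index $j$, and $P_0$ also includes $P^0$. Then $P_j\in\mathcal O_{j+2}\otimes\mathcal K$. By Proposition 2.1(1), $(P_j\mid VP_l)=0$ unless $j+l\ge2k-8$. In the remaining cases, $j,l\ge k-8\ge(k+1)/2$.

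We use the classical interpolation inequality on a half-line [11]:
$$\|x^{(N-j)}\|_{L^2}\le C_N\|x\|_{L^2}^{j/N}\|x^{(N)}\|_{L^2}^{1-j/N},\qquad x\in H^N,\quad 0\le j\le N.$$
Apply it on $(-\infty,T)$ to $w_\parallel$ and $w_\perp$, extended by zero, with $N=k$ and $N=k+1$. Since $\|I^{j+1}g\|_\infty\le\|I^jg\|_{L^2}$ and $\|w\|_{L^2}\le C\delta$, it gives
$$\|P_j\|_\infty\le C(\delta\|w\|_{L^2})^{1/2}\qquad\text{for }j\ge k-8.$$
So the integral in (5.7) is at most $C\delta^2\|w\|_{L^2}$. For small $\varepsilon_0$, we conclude that
$$\|w\|_{L^2}+|P(T)|\le C\delta^2.$$

*Step 4: boundary values.* Pair $P(T)$ with $\mathcal D_{2k+1-j}(T)\eta$, successively for $j=k,k-1,\dots,0$. By (5.3) and (5.4), this gives a triangular system for the vectors $I^{j+1}g_\perp(T)$, with uniformly invertible diagonal blocks. Hence
$$|I^{j+1}g_\perp(T)|\le C\delta^2,\qquad 0\le j\le k.$$
The integral in the statement equals $2\int\langle X\otimes\mu,g_\perp\rangle\,dt$. Integrating it by parts $k+1$ times finishes the proof. ∎

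## 6. Branching solutions of a singular system

Let $e_0,e_1,e_2$ be the standard basis of $\mathbb R^3$. Write $x'$ for the projection of $x$ onto $\operatorname{span}(e_1,e_2)$, and put $x\wedge y=xy^T-yx^T$.

Consider unknowns $\psi,\eta,\beta,\nu\in\mathbb R^3$, $\alpha,\omega\in\mathfrak{so}(3)$ and $\varphi\in\mathbb R$, subject to
$$\omega=\alpha+\eta\wedge\psi,\qquad \nu=2(\beta+\varphi\psi)',\qquad \nu\cdot\psi=0,\tag{6.1}$$
$$\dot\psi=\omega\psi,\qquad \dot\eta=\omega\eta-\varphi\nu,\qquad \dot\alpha=[\omega,\alpha]+\beta\wedge\nu,\qquad \dot\beta=\omega\beta-\alpha\nu.\tag{6.2}$$
Fix an integer $s\ge2$ and put $b=\sqrt{2s(s+1)}$. One solution, which we call the *basic solution*, is
$$\psi=e_0\cos t+e_1\sin t,\qquad \eta=0,\qquad \alpha=\omega=e_1\wedge e_0,\qquad \nu=2\beta=be_2,\qquad \varphi=0.$$

**Lemma 6.1.** *For $\varrho\in[-1,1]$ there are solutions of (6.1)–(6.2), analytic on a common neighbourhood of $0$, with*
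$$\nu=be_2-\varrho b\,t^se_1+O(t^{s+1}),\qquad \varphi=O(t^{s-1}).$$
*Every unknown other than $\varphi$ differs from its basic value by $\varrho t^s$ times a fixed coefficient, plus $O(t^{s+1})$. For $\varrho=0$ the solution is the basic one.*

*Proof.* Write $\psi=\psi_0e_0+tx$, where $x\in\operatorname{span}(e_1,e_2)$ is close to $e_1$. We solve (6.1) by
$$\varphi=-\frac{\beta\cdot x}{t|x|^2},\qquad \nu=2\Big(\beta'-\frac{\beta\cdot x}{|x|^2}\,x\Big).\tag{6.3}$$
In the variable $z=(\psi_0,\alpha,\beta,x,\eta)$, system (6.2) takes the Briot–Bouquet form $t\dot z=\mathcal F(t,z)$ with $\mathcal F$ analytic. The first three components of $\mathcal F$ vanish at $t=0$. The last two equations are
$$t\dot x=(\omega\psi)'-x,\qquad t\dot\eta=t\omega\eta+\frac{\beta\cdot x}{|x|^2}\,\nu.$$

Let $z^0$ be the basic solution, and let $A=\partial_z\mathcal F(0,z^0(0))$. At $t=0$ we have $(\omega\psi)'=\psi_0\alpha e_0+\psi_0^2\eta'$. So $A$ is block triangular, and its only non-zero diagonal block is
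$$(x,\eta)\longmapsto\big(\eta'-x,\ s(s+1)\,x_2e_2\big).$$
The eigenvalues of $A$ are $s$, $0$, $-1$ and $-s-1$. The eigenvalue $s$ is simple, with eigenvector $v=(0,0,0,e_2,(s+1)e_2)$. In particular, the matrices $\rho^{\,s-A}$ are bounded for $0<\rho\le1$.

Substituting $z=z^0+t^s\xi$ gives $t\dot\xi=(A-s)\xi+tG(t,\xi)$, with $G$ analytic for bounded $\xi$ and small $t$. This equation is satisfied by any solution of
$$\xi(t)=\varrho v+t\int_0^1\rho^{\,s-A}\,G(\rho t,\xi(\rho t))\,d\rho.$$
On a small complex disc, the right-hand side is a contraction of a ball of bounded holomorphic functions, uniformly in $\varrho$. Its fixed point is real for real $t$. It vanishes for $\varrho=0$, since $G(t,0)=0$. Thus $z=z^0+\varrho t^sv+O(t^{s+1})$, and (6.3) gives the claims. ∎

## 7. Proof of the main theorem

Let $s_0=2k+1$, and let $n_0$ be the number of qubits of $\mathcal R$ plus two. We divide the $n$ qubits into $\mathcal R$, two *active* qubits, and $n-n_0$ *idle* qubits. Identity factors on the idle qubits are omitted.

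### 7.1. The Hamiltonians

On the active qubits, let $e_0$ be the singlet and put $e_a=(\sigma^a\otimes1)e_0$ for $a=1,2,3$. In this orthonormal basis, the operators $S^a$ span the matrices $i\,e_a\wedge e_b$ with $a,b\ge1$, and $E_1^a=2(e_0e_a^T+e_ae_0^T)$. Thus $i\,e_3\wedge e_1$ and $i\,e_3\wedge e_2$ have weight one. The matrix $i\,e_3\wedge e_0$ is orthogonal to the identity and to all operators of weight one.

Fix $s\ge s_0$ and $\varrho\in[-1,1]$. Use the basic solution for $t\le0$ and the solution of Lemma 6.1 for $t\ge0$. This gives a solution of (6.1)–(6.2) in which $\varphi$ is of class $C^{s-2}$ and the other unknowns are of class $C^{s-1}$. Also $\psi(0)=e_0$, so $|\psi|=1$.

The system is invariant under replacing $\psi(t)$ by $\psi(\varepsilon t)$ and every other unknown $y(t)$ by $\varepsilon y(\varepsilon t)$. We make this rescaling and restrict to $[-\varepsilon,\varepsilon]$. Define
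$$h=i\,e_3\wedge\nu,\qquad H=H_\varrho=H_\star\otimes1+X\otimes h+1\otimes i\omega.$$
Since $\nu=\nu'$, the operator $h$ has weight one, so $H\in\mathcal A_n$. By (6.1), $h\psi=0$. Parts (2) and (3) of Theorem 1.1 follow from Lemma 6.1.

It remains to prove part (1). Let $V\in L^2([-\varepsilon,\varepsilon],\mathcal A_n)$ be such that $H$ and $H+V$ have the same propagator. We will show that
$$\Big|\int_{-\varepsilon}^{\varepsilon}\operatorname{tr}(HV)\,dt\Big|\le C\varepsilon\|V\|_{L^2}^2,\tag{7.1}$$
with $C$ independent of $V$, $\varrho$ and small $\varepsilon$.

### 7.2. The endpoint constraint

Let $\zeta$ solve $\dot\zeta=\omega\zeta$ with $\zeta(\varepsilon)=\eta(\varepsilon)$. Put $J=\prod_{w\sim o}(1-\tau_w/2)$. Then $\operatorname{tr}J=1$, and $JS^a_w=0$ for $w\sim o$. So $J$, $JX$ and $JX^2$ commute with $H_\star$. Define
$$F=4H_\star\otimes\psi\psi^T+2JX^2\otimes i\alpha+2JX\otimes i\,e_3\wedge\beta+2J(1-X^2)\otimes i\,\zeta\wedge\psi.$$

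This operator solves (1.1). For the first summand, use $h\psi=0$ and $\dot\psi=\omega\psi$. For the last, use $X(1-X^2)=0$. For the two middle summands, use $X^3=X$, the last two equations of (6.2), and the identities
$$[e_3\wedge\nu,e_3\wedge\beta]=\beta\wedge\nu,\qquad [\omega,e_3\wedge\beta]+[e_3\wedge\nu,\alpha]=e_3\wedge(\omega\beta-\alpha\nu).$$

Let $U$ and $U_V$ be the propagators of $H$ and $H+V$, starting at $-\varepsilon$. The curve $\tilde U=U^*U_V$ solves $\dot{\tilde U}=-i(U^*VU)\tilde U$ and equals $1$ at both endpoints. Hence
$$\int U^*VU\,dt=\int U^*VU\,(1-\tilde U)\,dt.$$
The right-hand side has norm at most $C\|V\|_{L^1}^2$. Since $U^*FU$ is constant, we get
$$\Big|\int\operatorname{tr}(FV)\,dt\Big|\le C\varepsilon\|V\|_{L^2}^2.\tag{7.2}$$

### 7.3. Conclusion

Write $V$ as in (5.1), and let $\bar B_j$ be the normalized partial trace of $B_j$ over the idle qubits. The operator $\bar B_1$ has weight at most one. A direct computation gives
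$$\operatorname{tr}(HV)=\operatorname{tr}(H_\star V_2)+\operatorname{tr}(i\omega\bar B_0)+\tfrac12\operatorname{tr}\big(i(e_3\wedge\nu)\bar B_1\big),$$
$$\operatorname{tr}(FV)=\operatorname{tr}(H_\star V_2)+\operatorname{tr}\big(i(\alpha+\zeta\wedge\psi)\bar B_0\big)+\operatorname{tr}\big(i(e_3\wedge\beta)\bar B_1\big).$$
For real vectors $x,y$ and a Hermitian $4\times4$ matrix $B$, we have $\operatorname{tr}(i(x\wedge y)B)=\frac12\operatorname{Im}(x^TBy)$. Using (6.1) and $e_3\wedge e_0\perp\bar B_1$, we obtain
$$\operatorname{tr}((H-F)V)=\tfrac12\operatorname{Im}\big((\eta-\zeta)^T\bar B_0\psi+\varphi\,e_3^T\bar B_1\psi\big).$$

Let $\bar\chi$ solve $\dot{\bar\chi}=\omega\bar\chi-i\bar B_0\psi$ with $\bar\chi(-\varepsilon)=0$. The function $(\eta-\zeta)^T\bar\chi$ vanishes at both endpoints. Its derivative is $-\varphi\,\nu^T\bar\chi-i(\eta-\zeta)^T\bar B_0\psi$. Since $e_3^Th=i\nu^T$, it follows that
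$$\int\operatorname{tr}((H-F)V)\,dt=\tfrac12\operatorname{Im}\int\varphi\,e_3^T(\bar B_1\psi+h\bar\chi)\,dt.\tag{7.3}$$

We now apply Proposition 5.1. Let $W$ solve $\dot W=\omega W$ with $W(0)=1$. Then $We_0=\psi$ and $We_3=e_3$. In the frame rotating with $W$, the Hamiltonian $H$ becomes $H_\star\otimes1+X\otimes W^ThW$, and $V$ keeps the form (5.1).

Take for $\mathcal K$ the space of the active qubits, the idle qubits, and an auxiliary copy of the idle qubits on which nothing acts. Let $\Omega$ be a maximally entangled unit vector of the idle qubits and their copy. Use $e_0\otimes\Omega$ as the distinguished vector, and put $\mu=\varphi\,e_3\otimes\Omega$.

The $\Omega$-component of the function $\chi$ in Proposition 5.1 is $W^T\bar\chi$. So the integral estimated there is the one on the right of (7.3). By the rescaling and the choice of $s_0$,
$$\|W^ThW\|_{C^{2k}}+\|\varphi\|_{C^{k+1}}\le C\varepsilon.$$
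For small $\varepsilon$, the proposition therefore bounds (7.3) by $C\varepsilon\|V\|_{L^2}^2$. Together with (7.2), this proves (7.1).

Choose $\varepsilon$ so that $C\varepsilon\le\frac14$ in (7.1). Then
$$\|H+V\|_{L^2}^2\ge\|H\|_{L^2}^2+\tfrac12\|V\|_{L^2}^2.$$
Take any horizontal curve with the same endpoints and no greater length, and parametrize it with constant speed on $[-\varepsilon,\varepsilon]$. By the Cauchy–Schwarz inequality, its Hamiltonian has $L^2$ norm at most $\|H\|_{L^2}$. Hence it equals $H$. This applies in particular to the constant-speed reparametrization of our own curve. So $H$ is optimal, and its curve is the unique length-minimizer. ∎

## 8. Proof of Theorem 1.3

Suppose that $|F_q|$ stays bounded along a sequence $q\to\infty$. Passing to a subsequence, we may assume that $F_q(0)$ converges. The Hamiltonian of the geodesic is
$$H_q=\pi F_q+q^{-1}(F_q-\pi F_q),$$
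and $\dot F_q=-i[H_q,F_q]$. By continuous dependence on the initial value and on $q^{-1}$, the functions $F_q$ converge uniformly to a solution $F$ of (1.2). Also $H_q\to\pi F$ uniformly, so $\pi F$ generates a normal curve from $1$ to $U$.

A horizontal curve has the same length in every penalty metric. Therefore $|\pi F_q(t)|\le d_{\rm SR}(U)$ for all $t$ and $q$. The limit curve thus has length at most $d_{\rm SR}(U)$, contrary to Theorem 1.2. ∎
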